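\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}

\title{Partitions of genus 1 and 2 from a Gaussian average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Zuber's generating functions for set partitions of genus 1 and 2, with an arbitrary weight for each size of part. It has two ingredients: singletons and doublets are summed exactly by a Gaussian random matrix, and the mean and variance of that matrix are chosen so that each remaining part costs half a unit of genus. The computer-generated list of more than three thousand diagrams behind the original genus 2 proof is thereby replaced by three partitions, on two, four and six points. Every computation is done by hand.
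\end{abstract}

\section{Introduction}

\subsection{Partitions and their generating functions}

Let $\CP(n)$ be the set of partitions of $\{1,\dots,n\}$, the points being placed on a circle. Write $\sigma=(1,2,\dots,n)$. For $\alpha\in\CP(n)$, let $\tau$ be the permutation that sends each point to the next point of the same part around the circle. The cycles of $\sigma\tau^{-1}$ are the \emph{faces} of $\alpha$. If $\alpha$ has $|\alpha|$ parts and $f(\alpha)$ faces, its \emph{genus} is the non-negative integer given by \cite{Jacques}
\begin{equation}\label{genus}
2g(\alpha)=n+1-|\alpha|-f(\alpha).
\end{equation}
It is invariant under rotations.

Take indeterminates $\kappa_1,\kappa_2,\dots$, put $W(x)=\sum_{k\ge1}\kappa_kx^k$, and let $\kappa_\alpha$ be the product of $\kappa_{|b|}$ over the parts $b$ of $\alpha$. The series to be determined are the $Z^{(g)}$ in
\[
\sum_{g\ge0}\eps^gZ^{(g)}(x)=1+\sum_{n\ge1}x^n\sum_{\alpha\in\CP(n)}\eps^{g(\alpha)}\kappa_\alpha .
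\]
We shall compute instead
\begin{equation}\label{defF}
F=\sum_{g\ge0}\eps^gF^{(g)}=\sum_{n\ge1}\frac{x^n}{n}\sum_{\alpha\in\CP(n)}\eps^{g(\alpha)}\kappa_\alpha,
\qquad\text{so that}\quad Z^{(g)}=\delta_{g0}+x\frac{dF^{(g)}}{dx}.
\end{equation}

\subsection{Earlier work and the present approach}

Genus 0 goes back to Kreweras \cite{Krew}, and partitions into doublets were counted in every genus in \cite{WL,HZ}. Cori and Hetyei \cite{CH1,CH2} counted partitions of genus 1 and 2 by their number of parts. Zuber \cite{Z} then found $Z^{(1)}$ and $Z^{(2)}$ for arbitrary $\kappa$. His proof starts from the primitive and semi-primitive partitions of \cite{CH2} and rebuilds all others from them, with dressing rules that depend on the class of the diagram and the position of the point 1. In genus 2 the list comes from a computer search and has 3280 members, on up to 18 points \cite[Table 1]{Z}. Hock \cite{Hock} deduced from Zuber's formulae that they can be written as total derivatives, which suggests working with $F$.

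We prove the two theorems of \cite{Z}, Theorems \ref{th1} and \ref{th2} below, without primitive partitions. Matrix integrals do not apply directly to this problem, because the cyclic order inside each part is prescribed; see \cite[sect.~2.5]{Z} and \cite{KK}. As noted in \cite{Z}, this constraint is empty for doublets. We therefore let a Gaussian matrix generate singletons and doublets only, and keep the other parts explicit. This gives an exact formula in all genera, equation \eqref{exact}, of which very few terms survive in low genus.

Several of the tools are borrowed. The contraction in sect.~\ref{contract} is one of the elementary reductions of \cite{CH2}. Inequality \eqref{bound} is an easy case of the count of back points in \cite{CH1}, itself a variant of Chapuy's trisection lemma \cite{Chapuy}. Equation \eqref{loop} is the classical Gaussian loop equation (see for instance \cite{ACKM}), and expanding about a self-consistent Gaussian is a familiar device in field theory. All of these are proved here in the form needed. Beyond definition \eqref{genus}, we assume only the two textbook facts on Gaussian matrices stated in sect.~\ref{notation}.

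\section{Partitions in a Gaussian background}

\subsection{Notation}\label{notation}

Let $y=x+\cdots$ be the formal series solving
\begin{equation}\label{defy}
y=x\,(1+W(y)).
\end{equation}
It will turn out to be $xZ^{(0)}(x)$, which is called $\tilde x$ in \cite{Z}. For $\ell\ge1$ put
\[
X_\ell=\sum_{k\ge\ell}\binom{k-1}{\ell-1}\kappa_ky^k,\qquad
Y_\ell=\sum_{k\ge\ell}\binom{k}{\ell}\kappa_ky^k,\qquad V=xW'(y).
\]
In particular $X_1=W(y)$. We abbreviate
\[
q=X_2,\qquad t=\frac q{1-q},\qquad D=1+t=\frac1{1-q},\qquad s=t(1+t).
\]
The dressed functions of \cite{Z} are then
\[
\tX_2=t,\qquad \tX_\ell=X_\ell D^\ell\quad(\ell\ge3),\qquad \tY_\ell=Y_\ell D^\ell\quad(\ell\ge2).
\]

Let $H$ be a centered Gaussian Hermitian $N\times N$ matrix with $\av{H_{ab}H_{cd}}=\delta_{ad}\delta_{bc}/N$. Write $\tr$ for the trace divided by $N$, and set $\eps=N^{-2}$. We use the following facts \cite[Chap.~3]{LZ}.
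\begin{itemize}
\item Wick's theorem: the average of a product of entries of $H$ is the sum, over all pairings of the factors, of the products of covariances. Equivalently, $\av{H_{ab}\Phi}=N^{-1}\av{\partial\Phi/\partial H_{ba}}$ for every polynomial $\Phi$.
\item The average $\av{\tr H^{a_1}\cdots\tr H^{a_m}}$ is a polynomial in $\eps$, and is zero if $\sum a_i$ is odd.
\end{itemize}
Functions of $H$ are always expanded as formal series before averaging. Thus the square roots below disappear from all averages, and an identity valid for all $N$ is an identity in $\eps$. The symbol $O(\eps^m)$ means divisible by $\eps^m$.

We shall twice use a standard \emph{rotation rule}. Consider a rotation-invariant weighted family of configurations on $n$ points, each having $m\ge1$ distinguished points that rotate with it. Those in which the point 1 is distinguished carry a fraction $m/n$ of the total weight. Hence the sum over all configurations with a factor $1/n$ equals the sum over these with a factor $1/m$.

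\subsection{Summing over singletons and doublets}

Let $\mu$ and $v$ be two parameters and $M=\mu+\sqrt v\,H$.

\begin{proposition}\label{wick}
Let $S=\{e_1<\dots<e_m\}$ be a non-empty subset of $\{1,\dots,n\}$, and regard $\beta\in\CP(m)$ as a partition of $S$. Let $a_l\ge0$ be the number of points in the gap of $S$ that precedes $e_l$ on the circle. Then
\[
\sum_\alpha \mu^{p_1}v^{p_2}\,\eps^{g(\alpha)}
=\eps^{g(\beta)}\Av{\prod_{\varphi\ \mathrm{face\ of}\ \beta}\tr M^{\sum_{l\in\varphi}a_l}},
\]
where $\alpha\in\CP(n)$ runs over all completions of $\beta$ by singletons and doublets, and $p_1$, $p_2$ are the numbers of singletons and doublets added. If $S$ is empty, the sum equals $\av{\tr M^n}$.
\end{proposition}

\begin{proof}
The number $N^{f(\alpha)}$ counts the sequences $(i_j)_{j\bmod n}$ in $\{1,\dots,N\}$ that are constant on faces, that is, satisfy
\begin{equation}\label{index}
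i_{j+1}=i_{\tau(j)}
\end{equation}
for all $j$. By Wick's theorem, $\av{\prod_{j\notin S}M_{i_ji_{j+1}}}$ is the sum of $\mu^{p_1}(v/N)^{p_2}$ over the completions $\alpha$ for which \eqref{index} holds at every $j\notin S$. Sum this identity over the sequences satisfying \eqref{index} at every $j\in S$, a condition that depends on $\beta$ alone.

On the matrix side, the $l$-th gap produces an entry of $M^{a_l}$. The condition identifies its column index $i_{e_l}$ with the row index of the gap numbered $\tau_\beta^{-1}(l)+1$. The gaps therefore close up into one trace for each face of $\beta$:
\[
N^{f(\beta)}\Av{\prod_\varphi\tr M^{\sum_{l\in\varphi}a_l}}=\sum_\alpha\mu^{p_1}v^{p_2}N^{f(\alpha)-p_2}.
\]
By \eqref{genus}, $f(\alpha)-p_2-f(\beta)=2g(\beta)-2g(\alpha)$, and the formula follows. If $S$ is empty, the left side is $N\av{\tr M^n}$ and $f(\alpha)-p_2-1=-2g(\alpha)$.
\end{proof}

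Now split the weights as
\[
\kappa_1=\mu+\lambda_1,\qquad \kappa_2=v+\lambda_2,\qquad \kappa_k=\lambda_k\quad(k\ge3),
\]
and choose the series $\mu$ and $v$ by
\begin{equation}\label{choice}
\mu y=X_1-X_2,\qquad vy^2=X_2=q.
\end{equation}
By \eqref{defy} we have $y/x=1+\mu y+q$. With $\sqrt q=y\sqrt v$, this gives
\[
x(1-xM)^{-1}=yB,\qquad\text{where}\quad B=(1+q-\sqrt q\,H)^{-1}.
\]
Put
\[
T_k=\tr B^k,\qquad \xi=T_1-1 .
\]

Expand each $\kappa_\alpha$ in \eqref{defF} according to the splitting, and let $S$ be the union of the parts that receive a factor $\lambda$. The terms with $S$ empty add up to
\[
\sum_{n\ge1}\frac{x^n}{n}\av{\tr M^n}=\log(y/x)+\Lambda,\qquad\text{where}\quad\Lambda=\av{\tr\log B}.
\]
In the other terms, apply the rotation rule to the points of $S$. A set $S$ containing 1 is specified, together with $n$, by arbitrary gaps $a_1,\dots,a_m\ge0$. Summing Proposition~\ref{wick} over the gaps with the factor $x^{m+\sum a_l}$ gives a weight $y^kT_k$ to each face of length $k$. Hence
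\begin{equation}\label{first}
F=\log(y/x)+\Lambda+\sum_{m\ge1}\frac{y^m}{m}\sum_{\beta\in\CP(m)}\eps^{g(\beta)}\lambda_\beta\Av{\prod_{\varphi\ \mathrm{face\ of}\ \beta}T_{|\varphi|}} .
\end{equation}

\subsection{Contracting adjacent points}\label{contract}

Call a partition \emph{adjacency-free} if $\tau(j)\not\equiv j+1\pmod n$ for all $j$, or equivalently if it has no face of length 1. Such a partition has at least two parts. Define
\[
U(\xi)=\sum_{j\ge3}\frac{X_j}{j}\,\xi^j .
\]

\begin{proposition}\label{master}
With $c=\log(y/x)+\sum_k\lambda_ky^k/k$, which does not depend on $\eps$,
\begin{equation}\label{exact}
F=c+\Lambda+\av{U(\xi)}
+\sum_{n\ge2}\ \sum_{\substack{\gamma\in\CP(n)\\ \text{\rm adjacency-free}}}\frac{\eps^{g(\gamma)}}{n}
\Av{\prod_{b\ \mathrm{part\ of}\ \gamma}\frac{U^{(|b|)}(\xi)}{(|b|-1)!}\prod_{\varphi\ \mathrm{face\ of}\ \gamma}T_{|\varphi|}} .
\end{equation}
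\end{proposition}

\begin{proof}
The binomial theorem gives $\sum_k\kappa_ky^k(1+\xi)^{k-1}=\sum_{j\ge1}X_j\xi^{j-1}$. The choice \eqref{choice} says that $\mu y+vy^2(1+\xi)=X_1+X_2\xi$. Subtracting,
\begin{equation}\label{Uprime}
\sum_k\lambda_ky^k(1+\xi)^{k-1}=U'(\xi).
\end{equation}
The one-part partition of $m$ points has genus 0 and $m$ faces of length 1. These partitions contribute $\av{\sum_m\lambda_my^mT_1^m/m}=\sum_m\lambda_my^m/m+\av{U(\xi)}$ to \eqref{first}.

Any other $\beta$ cuts the circle into maximal runs of consecutive points belonging to one part. Keeping only the first point of each run leaves an adjacency-free partition $\gamma$. Deleting a point $j+1=\tau(j)$ removes the fixed point $j+1$ of $\sigma\tau^{-1}$ and does not change its other cycles. So $\gamma$ has the same genus as $\beta$, and the same faces except for one face of length 1 per deleted point.

Apply the rotation rule to the first points of the runs. The factor $1/m$ becomes $1/n$, where $n$ is the number of runs, and $\beta$ is specified by $\gamma\in\CP(n)$ and arbitrary positive run lengths. A part of $\gamma$ of size $\ell$ grows to size $k$ in $\binom{k-1}{\ell-1}$ ways, creating $k-\ell$ faces of length 1. Its total weight is
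\[
\sum_{k\ge\ell}\binom{k-1}{\ell-1}\lambda_ky^kT_1^{k-\ell}=\frac{U^{(\ell)}(\xi)}{(\ell-1)!},
\]
as one sees by differentiating \eqref{Uprime} $\ell-1$ times.
\end{proof}

\subsection{Gaussian averages}

In computing averages we may treat $q$ as an independent variable. Let $\CR=\mathbb Q[T_1,T_2,\dots][[q]]$, and let $\nabla$ be the derivation of $\CR$ with $\nabla q=0$ and $\nabla T_k=kT_{k+2}$.

The first identity comes from integration by parts. Put $A=\sqrt q\,H$. Then $\partial B_{ba}/\partial A_{ba}=B_{bb}B_{aa}$ and $\partial T_k/\partial A_{ba}=k(B^{k+1})_{ab}/N$. So for $Q\in\CR$, Wick's theorem gives
\[
\av{\tr(AB)\,Q}=q\av{T_1^2Q}+q\eps\av{\nabla Q}.
\]
Since $AB=(1+q)B-1$, we have $\tr(AB)-qT_1^2=(1-q)\xi-q\xi^2$. Dividing by $1-q$,
\begin{equation}\label{loop}
\av{\xi Q}=t\av{\xi^2Q}+\eps t\av{\nabla Q}.
\end{equation}

The second identity comes from differentiating in $q$ at fixed $H$. Let $\theta=q\,d/dq$, so that $\theta t=s$. From $\theta(B^{-1})=\frac12\big(B^{-1}-(1-q)\big)$ we get $\theta T_k=\frac k2\big((1-q)T_{k+1}-T_k\big)$, that is,
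\begin{equation}\label{raise}
T_{k+1}=D\Big(T_k+\frac2k\,\theta T_k\Big).
\end{equation}
In the same way, $\theta\tr\log B=\frac12\big((1-q)\xi-q\big)$. Since $\av\xi=t\av{\xi^2}$ by \eqref{loop}, it follows that
\begin{equation}\label{Lambda}
\frac{d\Lambda}{dq}=\frac{\av{\xi^2}-1}{2},\qquad\text{hence}\quad
\Lambda=-\frac q2+\frac12\int_0^t\frac{\av{\xi^2}}{D^2}\,dt .
\end{equation}

Define $r_1=1$ and $r_{k+1}=D(r_k+\frac2k\theta r_k)$. Using $(1+2t)^2=1+4s$, one finds in turn
\begin{equation}\label{rk}
r_2=D,\quad r_3=D^3,\quad r_4=(1+2t)D^4,\quad r_5=(1+5s)D^5,\quad r_6=(1+2t)(1+7s)D^6 .
\end{equation}

\begin{proposition}\label{order}
For all $Q\in\CR$, $m\ge0$ and $k\ge1$,
\[
\av{\xi^mQ}=O(\eps^{\lceil m/2\rceil})\qquad\text{and}\qquad \av{T_kQ}=r_k\av Q+O(\eps).
\]
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, apply \eqref{loop} to $\xi^{m-1}Q/(1-t\xi)\in\CR$:
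\[
\av{\xi^mQ}=\eps t\Av{\nabla\frac{\xi^{m-1}Q}{1-t\xi}} .
\]
This settles $m=1$. For $m\ge2$ the expression averaged on the right is a multiple of $\xi^{m-2}$, and the first claim follows by induction.

The elements $P\in\CR$ such that $\av{PQ}=O(\eps)$ for all $Q$ form an ideal. It is stable under $\theta$, because $\theta$ maps $\CR$ to itself and $\av{(\theta P)Q}=\theta\av{PQ}-\av{P\,\theta Q}$. It contains $\xi=T_1-r_1$, so by \eqref{raise} it contains every $T_k-r_k$.
\end{proof}

\subsection{Power counting}

\begin{proposition}\label{power}
The term of $\gamma$ in \eqref{exact} is $O(\eps^{1+\lceil|\gamma|/2\rceil})$.
\end{proposition}

\begin{proof}
Let $i$ be the least element of a face of $\gamma\in\CP(n)$. As the face has length at least 2, we have $\sigma\tau^{-1}(i)>i$, that is, $i\le\tau^{-1}(i)<n$. So $i$ is the least element of its part, $\tau^{-1}(i)$ is the greatest, and this part does not contain $n$. Therefore $f(\gamma)\le|\gamma|-1$, and by \eqref{genus}
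\begin{equation}\label{bound}
2g(\gamma)\ge n-2|\gamma|+2 .
\end{equation}
On the other hand, $U$ is a multiple of $\xi^3$. The product over parts in \eqref{exact} is thus a multiple of $\xi^d$, where
\[
d=\sum_b\max(3-|b|,0)\ge3|\gamma|-n.
\]
Hence $2g(\gamma)+d\ge|\gamma|+2$, and Proposition~\ref{order} gives the result.
\end{proof}

\section{Genus 0 and genus 1 \dots}

By Propositions~\ref{order} and \ref{power}, both $\av{U(\xi)}$ and the sum over $\gamma$ in \eqref{exact} are $O(\eps^2)$. Thus
\begin{equation}\label{low}
F=c+\Lambda+O(\eps^2).
\end{equation}

\subsection{The planar relation}

From \eqref{low}, \eqref{Lambda} and $\mu y+q=y/x-1$,
\[
F^{(0)}=c-\frac q2=\log\frac yx+\sum_k\frac{\kappa_ky^k}{k}+1-\frac yx .
\]
The partial derivative of the last expression in $y$ vanishes by \eqref{defy}. So $x\,dF^{(0)}/dx=y/x-1$, which means $y=xZ^{(0)}(x)$, as announced. Equation \eqref{defy} becomes the classical relation $Z^{(0)}=1+W(xZ^{(0)})$ of \cite{BIPZ,Cv}.

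\subsection{The first correction}

Replace $Q$ by $\xi Q$ in \eqref{loop}, which gives $\av{\xi^2Q}=t\av{\xi^3Q}+\eps t\av{T_3Q+\xi\nabla Q}$. By Proposition~\ref{order} and $tr_3=sD^2$,
\begin{equation}\label{xi2}
\av{\xi^2Q}=\eps\,sD^2\av Q+O(\eps^2).
\end{equation}
Then \eqref{Lambda} and \eqref{low} give $F^{(1)}=\frac12\int_0^ts\,dt=t^2/4+t^3/6$.

To return to $Z^{(1)}$, differentiate \eqref{defy} and the definitions of $X_\ell$ and $t$:
\begin{equation}\label{chain}
x\frac d{dx}=\frac1{1-V}\;y\frac d{dy},\qquad y\frac{dX_\ell}{dy}=\ell\,Y_\ell,\qquad y\frac{dt}{dy}=2\tY_2 .
\end{equation}
We have proved the first of Zuber's theorems.

\begin{theorem}[{\cite[Theorem 1]{Z}}]\label{th1}
For arbitrary weights $\kappa_k$,
\[
Z^{(1)}(x)=\frac{\tY_2\,t(1+t)}{1-V}=\frac{X_2Y_2}{(1-X_2)^4(1-V)} .
\]
\end{theorem}

\section{\dots\ and genus 2}

\subsection{Three partitions}

By Proposition~\ref{power}, only partitions $\gamma$ with two parts contribute to \eqref{exact} at order $\eps^2$. An adjacency-free partition with two parts must separate the odd from the even points of $\{1,\dots,2\ell\}$. Then $\tau=\sigma^2$, so there is a single face, of length $2\ell$, and the genus is $\ell-1$. This leaves $\ell=1,2,3$:
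\[
(\{1\},\{2\}),\qquad(\{1,3\},\{2,4\}),\qquad(\{1,3,5\},\{2,4,6\}).
\]
The weights of their parts begin with $X_3\xi^2$, $2X_3\xi$ and $X_3$ respectively. Higher powers of $\xi$ contribute $O(\eps^3)$ by Proposition~\ref{order}. Therefore
\begin{equation}\label{second}
F=c+\Lambda+\frac{X_3}3\av{\xi^3}+\frac{X_4}4\av{\xi^4}
+X_3^2\Big(\frac12\av{\xi^4T_2}+\eps\av{\xi^2T_4}+\frac{\eps^2}6\av{T_6}\Big)+O(\eps^3).
\end{equation}

\subsection{The remaining averages}

Each of the next three lines is an instance of \eqref{loop}, evaluated with Proposition~\ref{order}, \eqref{rk}, \eqref{xi2} and the lines above it:
\begin{align}
\av{\xi^4Q}&=t\av{\xi^5Q}+\eps t\av{3\xi^2T_3Q+\xi^3\nabla Q}=3\eps^2s^2D^4\av Q+O(\eps^3),\label{xi4}\\
\av{\xi T_3}&=t\av{\xi^2T_3}+3\eps t\av{T_5}=\eps\,s(3+16s)D^4+O(\eps^2),\notag\\
\av{\xi^3}&=t\av{\xi^4}+2\eps t\av{\xi T_3}=\eps^2s^2(6+35s)D^3+O(\eps^3).\label{xi3}
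\end{align}
For $\Lambda$ we need one more order of $\av{\xi^2}$. Start from $\av{T_1}=1+t\av{\xi^2}$ and apply \eqref{raise} twice, using $\theta s=s(1+2t)$ and $\theta D=tD$. Up to $O(\eps^2)$,
\[
\av{T_1}=1+\eps s^2D,\qquad
\av{T_2}=D+5\eps s^2(1+2t)D^2,\qquad
\av{T_3}=D^3+5\eps s^2(3+14s)D^3 .
\]
A last use of \eqref{loop} gives
\begin{equation}\label{xi22}
\av{\xi^2}=t\av{\xi^3}+\eps t\av{T_3}=D^2\big(\eps s+21\eps^2s^3(1+5s)\big)+O(\eps^3).
\end{equation}

\subsection{The genus 2 generating function}

By \eqref{rk}, \eqref{xi2} and \eqref{xi4}, the coefficient of $\eps^2$ in the bracket of \eqref{second} is
\[
D^6\Big(\tfrac32\,ts+s(1+2t)+\tfrac16(1+2t)(1+7s)\Big)=D^6\Big(\tfrac32\,ts+\tfrac16(1+2t)(1+13s)\Big).
\]
The other terms of \eqref{second} are given by \eqref{Lambda} and \eqref{xi4}--\eqref{xi22}. Altogether,
\begin{equation}\label{F2}
\begin{split}
F^{(2)}={}&\frac{21}2\int_0^ts^3(1+5s)\,dt+\frac13s^2(6+35s)\,\tX_3\\
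&+\frac16(1+2t)(1+13s)\,\tX_3^2+\frac32\,ts\,\tX_3^2+\frac34s^2\,\tX_4 .
\end{split}
\end{equation}
The derivative of this formula is the second theorem.

\begin{theorem}[{\cite[Theorem 2]{Z}}]\label{th2}
Write $t=\tX_2$ and $E_\ell=\tY_\ell+2\tX_\ell Y_2/(1-X_2)$. For arbitrary weights $\kappa_k$,
\[
(1-V)\,Z^{(2)}(x)=z_2+z_3+z_{33}+z_{33s}+z_4,
\]
where
\begin{align*}
z_2={}&\tY_2\,(21t^3+168t^4+483t^5+651t^6+420t^7+105t^8),\\
z_3={}&\tX_3\tY_2\,(8t+94t^2+296t^3+350t^4+140t^5)\\
&+(6t^2+47t^3+111t^4+105t^5+35t^6)\,E_3,\\
z_{33}={}&\tX_3^2\tY_2\,(5+26t+26t^2)+\tX_3\,(1+15t+39t^2+26t^3)\,E_3,\\
z_{33s}={}&\big(\tY_2\tX_3^2\,t\,(6+18t+12t^2)+\tY_3\tX_3\,t^2(9+18t+9t^2)\big)(1-X_2)\\
&+\tX_3^2\,t^2(15+30t+15t^2)\,Y_2,\\
z_4={}&\tY_2\tX_4\,(3t+9t^2+6t^3)+(3t^2+6t^3+3t^4)\,E_4 .
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{chain}, $(1-V)Z^{(2)}=y\,dF^{(2)}/dy$, and $y\,d/dy$ sends $t$ to $2\tY_2$ and $\tX_\ell$ to $\ell E_\ell$ for $\ell\ge3$. Since $s=t+t^2$,
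\begin{align*}
s^3(1+5s)&=t^3+8t^4+23t^5+31t^6+20t^7+5t^8,\\
s^2(6+35s)&=6t^2+47t^3+111t^4+105t^5+35t^6,\\
(1+2t)(1+13s)&=1+15t+39t^2+26t^3,\\
s^2&=t^2+2t^3+t^4 .
\end{align*}
So the first, second, third and fifth terms of \eqref{F2} give $z_2$, $z_3$, $z_{33}$ and $z_4$. The fourth gives
\[
(6t+9t^2)\tY_2\tX_3^2+9t^2(1+t)\tX_3E_3=(6t+27t^2)\tY_2\tX_3^2+9t^2(1+t)\tY_3\tX_3,
\]
where we used $1-X_2=1/(1+t)$ and $Y_2=\tY_2/(1+t)^2$. The same two relations turn the three terms of $z_{33s}$ into $(6t+12t^2)\tY_2\tX_3^2$, $9t^2(1+t)\tY_3\tX_3$ and $15t^2\tY_2\tX_3^2$, which have the same sum.
\end{proof}

\subsection{Two particular cases}

For doublets, $W(x)=x^2$, one has $s=\tY_2=x^2/(1-4x^2)$ and $1-V=\sqrt{1-4x^2}$. Only the first term of \eqref{F2} is present, and
\[
Z^{(2)}=\frac{21s^4(1+5s)}{1-V}=\frac{21x^8(1+x^2)}{(1-4x^2)^{11/2}},
\]
the genus 2 series of \cite{WL,HZ}.

For triplets, $W(x)=x^3$, put $w=y^3=x^3+3x^6+12x^9+\cdots$. Then $X_2=2w$, $X_3=w$ and $X_4=0$, and \eqref{F2} gives $F^{(2)}=\frac16w^2+15w^3+\frac{1090}3w^4+\cdots$. Hence $Z^{(2)}=x^6+144x^9+6046x^{12}+\cdots$, as in \cite{Z}.

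\section{Conclusion and perspectives}

Formula \eqref{exact} and Proposition~\ref{power} hold to all orders in $\eps$. In genus $g\ge2$ they leave only adjacency-free partitions of genus at most $g$ with at most $2g-2$ parts. By \eqref{bound} these have at most $6g-6$ points, whereas the primitive partitions of \cite{CH2,Z} may have up to $12g-6$. Genus 3 thus involves partitions of at most 12 points into at most four parts. We have not carried out that computation, which would test the genus 3 conjectures of Coquereaux and Zuber \cite{CZ}.

\end{document}
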